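\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PG}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\title{Polygons with many punctures:\\ enumeration, area laws and scaling function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{Mathematics Subject Classifications: 05A15, 05A16, 82B41}

\begin{abstract}
Richard, Jensen and Guttmann showed that a fixed number $r$ of punctures in a polygon of large half-perimeter $m$ may be counted as if they did not interact. For staircase polygons we prove that this is true precisely when $r=o(m)$, and we find the leading term of the error throughout that range. We then obtain an asymptotic formula uniformly for $r\le\frac m2(1-\log^{-2}m)$, which is all but a vanishing fraction of the possible values. It yields a Gaussian area law and the asymptotic number of staircase polygons with arbitrarily many punctures. We also prove the conjectured scaling function for punctured staircase polygons. For self-avoiding polygons with arbitrarily many punctures we determine the number up to a factor $e^{o(m)}$. Under the usual assumption on exponents, we give estimates for that model which are uniform in $r$.
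\end{abstract}

\section{Introduction}

Lattice polygons counted by perimeter and area are standard models of ring polymers and vesicles. Allowing them to have holes, or punctures, is a step towards general polyominoes. With a fixed number of punctures the count by perimeter grows exponentially \cite{GJWE}, but with an unrestricted number it grows faster than any exponential \cite{GJO}. This article describes the passage from the one behaviour to the other.

Our starting point is the main theorem of Richard, Jensen and Guttmann \cite[Thm~2]{RJG}. Let $p_m^{(r,k)}$ be the sum of the $k$th powers of the areas of all polygons with $r$ punctures and total half-perimeter $m$. For fixed $r$, and under an assumption on the unpunctured model, they proved that $p_m^{(r,k)}$ is asymptotic to the upper bound $U_m^{(r,k)}$ obtained by ignoring all interactions. They left three problems open: to prove the correction terms they had found numerically, to prove a conjectured scaling function, and to treat an unbounded number of punctures.

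For staircase polygons we find the leading correction and solve the other two problems, without any assumption. We show that $p_m^{(r,k)}\sim U_m^{(r,k)}$ if and only if $r=o(m)$. In that case the relative error is asymptotic to an explicit multiple of $\sqrt{r/m}\,\log(m/r)$. For larger $r$, nearly up to the limit $m/2$, the interactions contribute a factor depending only on $r/m$, and we evaluate both this factor and $U_m^{(r,k)}$. The range is wide enough to sum over $r$.

For self-avoiding polygons (SAPs) our results are less complete. One of them is unconditional. The others use part of the unproved assumption of \cite{RJG}.

Section 2 fixes notation and recalls earlier work. Section 3 studies unpunctured staircase polygons weighted by a high power of their area. Section 4 treats, in turn, $o(m)$ punctures, a general number of punctures, the sum over $r$, and the scaling function. Section 5 concerns SAPs, and section 6 lists what remains open. One constant is computed in the appendix.

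\section{Punctured polygons}

We regard a square lattice polygon $P$ as a closed region, with half-perimeter $|P|$ and area $a(P)$. A punctured polygon consists of an outer polygon and of $r$ pairwise disjoint polygons of the same class in its interior. Its half-perimeter is the sum of the $r+1$ half-perimeters. Its area is that of the outer polygon less those of the punctures. We count up to translation. Put $p_m^{(k)}=p_m^{(0,k)}$, $p_m=p_m^{(0)}$, $\PG_k(x)=\sum_mp_m^{(k)}x^m$, $\PG=\PG_0$, and
\[
U_m^{(r,k)}=\frac1{r!}\,[x^m]\,\PG_{k+r}(x)\,\PG(x)^r .
\]
Throughout, $k\ge0$ is fixed and $c,C$ denote positive constants. Unless stated otherwise, $r=r(m)$ is an arbitrary sequence with $4\le 2r+2\le m$. Asymptotic statements are therefore uniform in $r$, and may be proved along subsequences.

For staircase polygons $\PG(x)=(1-\sqrt{1-4x})^2/4$. Differentiating the functional equation of the model \cite[Sec~4.1]{RJG} shows that every $\PG_k$ is a Laurent polynomial in $\sqrt{1-4x}$. The area is asymptotically Airy distributed, and \cite{RJG,T}
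\begin{equation}\label{mom}
p_m^{(j)}\sim A_j4^mm^{3(j-1)/2}\quad(m\to\infty),\qquad
A_j\sim\frac{3j}{\sqrt{8\pi}}\Big(\frac j{24e}\Big)^{j/2}\quad(j\to\infty),
\end{equation}
with $A_0=1/(4\sqrt\pi)$. For this model, \cite[Thm~2]{RJG} states that for fixed $r$
\begin{equation}\label{old}
p_m^{(r,k)}\sim U_m^{(r,k)}\sim A_k^{(r)}4^mm^{3(k+r-1)/2},\qquad A_k^{(r)}=\frac{A_{k+r}}{4^r\,r!}.
\end{equation}

More is known for a single puncture. Guttmann and Jensen \cite{GJ} found from series data a differential equation for the perimeter generating function. It was solved by Assis, van Hoeij and Maillard \cite{AHM}. Jensen and Rechnitzer \cite{JR} solved a variant with a rotated puncture. At the other extreme, Guttmann, Jensen and Owczarek \cite{GJO} allowed any number of punctures, and showed that the logarithm of the count at full perimeter $L$ is asymptotic to $\frac14L\log L$. We know of no earlier asymptotic formula in which $r$ grows with $m$.

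We use the following interpretation of $U_m^{(r,k)}$, which underlies \cite{RJG}. A \emph{configuration} consists of polygons $P,H_1,\dots,H_r$ and a list of $r+k$ cells of $P$, with repetitions allowed. The first $r$ cells are \emph{anchors}: $H_i$ is translated so that the leftmost cell of its bottom row is the $i$th anchor. The other $k$ cells are \emph{marks}. Let $B_i$ be the event that $H_i$ is not in the interior of $P$, and $B_{ih}$ the event that $H_i$ meets $H_h$. A configuration is \emph{valid} if none of these events occurs and no mark lies in a puncture. If $\Q$ is the uniform law on configurations of total half-perimeter $m$, then
\[
p_m^{(r,k)}/U_m^{(r,k)}=\Q(\text{valid}).
\]

Let $D(P,H)$ count the anchors in $P$ for which $H$ is not in the interior of $P$. Let $I(H,H')$ count the translates of $H$ that meet $H'$. Two intersecting polygons either share a boundary vertex or are nested, so
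\begin{equation}\label{crude}
D(P,H)\le4|P||H|,\qquad I(H,H')\le4|H||H'|+a(H)+a(H').
\end{equation}
Every row of $P$ has at most $m$ cells, and its leftmost cell is a bad anchor. Hence, for every class of polygons and every choice of $P,H_1,\dots,H_r$,
\begin{equation}\label{nec}
\Q(\text{valid}\mid P,H_1,\dots,H_r)\le e^{-r/m}.
\end{equation}

\section{Staircase polygons of large area}

Give the lattice point $(X,y)$ the coordinates $(t,y)$, where $t=X+y$. A staircase polygon of half-perimeter $n$ is then a pair of walks $u(t),l(t)$ from $0$ with increments in $\{0,1\}$. Their difference $w=u-l$ satisfies
\[
\CC:\qquad w(t)>0\quad(0<t<n),\qquad w(n)=0 .
\]
The cell with diagonal from $(t,y)$ to $(t,y+1)$ is called $(t,y)$. It belongs to the polygon if $l(t)\le y<u(t)$, so the area is $\sum_tw(t)$. A \emph{step} is a pair of increments, one for each walk. In a random step \emph{with parameter $\mu$}, the walks $u$ and $l$ increase independently, with probabilities $(1+\tanh\mu)/2$ and $(1-\tanh\mu)/2$. The step is \emph{fair} if $\mu=0$.

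We weight the area by letting the parameter vary linearly in time. This is a familiar device, see \cite{DH,CNP,MPP}, and \cite{HS} for a related treatment of connected graphs. We need estimates that remain valid as the tilt tends to zero or to infinity. For $\lambda>0$ put
\[
v=\tanh\lambda,\quad \xi=\frac{1-v^2}4,\quad b=\frac2\lambda\int_0^\lambda\mu\tanh\mu\,d\mu,\quad
\beta=\frac{2\lambda v}b-2,\quad \Pi_n=\sqrt{\frac{\lambda v^3}{\pi n}} .
\]
Then $b\asymp\lambda v$, $\lambda/v\asymp1+\lambda$ and $b\beta=\frac2\lambda\int_0^\lambda\mu^2\cosh^{-2}\mu\,d\mu\asymp\min(\lambda^2,1/\lambda)$. As $\lambda\to0$, we have $b=\frac23\lambda^2+O(\lambda^4)$ and $\beta\to1$.

Let $\Pb_n$ be the law of $n$ independent steps with parameters $\lambda_i=\lambda(n+1-2i)/n$. A sequence of steps has probability $e^Y/Z_n$, where
\[
Y=\sum_{i=1}^n2\lambda_i\big(w(i)-w(i-1)\big),\qquad Z_n=\prod_{i=1}^n4\cosh^2\lambda_i .
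\]
On $\CC$, summation by parts gives $Y=4\lambda a(P)/n$. The midpoint rule and the convexity of $\log\cosh$ give
\begin{equation}\label{mid}
\E_nY=nb+O(\lambda^2/n),\qquad e^{-C\lambda^2/n}\le Z_n\xi^ne^{nb}\le1 .
\end{equation}

\begin{lem}\label{close}
For all $n$ and $\lambda$ we have $\Pb_n(\CC)\le C(v+n^{-1/2})^2\sqrt{(1+\lambda)/n}$. If $v^2n\to\infty$ and $\lambda=O(\log^2n)$, then $\Pb_n(\CC)\sim\Pi_n$, and $(Y-nb)/\sqrt{nb\beta}$ conditioned on $\CC$ is asymptotically standard normal.
\end{lem}

\begin{proof}
Let $\tau$ be the first $t\ge1$ with $w(t)\le0$. Suppose for a moment that all steps have the same parameter $\mu>0$. A polygon of half-perimeter $t$ then has probability $(2\cosh\mu)^{-2t}\le4^{-t}$. So $t<\tau<\infty$ has probability $O(t^{-1/2})$, and $\tau=\infty$ has probability
\[
\tfrac14(1+\tanh\mu)^2-\PG\big((2\cosh\mu)^{-2}\big)=\tanh\mu .
\]
By monotone coupling,
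\begin{equation}\label{surv}
\tanh\lambda_t\le\Pb_n(\tau>t)\le v+Ct^{-1/2}\qquad(1\le t\le n/2).
\end{equation}
The reversed walk $w(n-t)-w(n)$ has the same law as $w$. Also, a sum of independent Bernoulli variables with total variance $\sigma^2$ has atoms of size $O(1/\sigma)$. Apply (\ref{surv}) to the first and last thirds of the walk, and the atom bound to the middle third. This proves the first claim for $n\ge C(1+\lambda)$. For smaller $n$ it is trivial.

For the second claim, note that $w(n)$ and $Y$ are uncorrelated by symmetry. Their variances are asymptotic to $\sigma^2=nv/(2\lambda)$ and $\sigma_Y^2=nb\beta$. With $T=\lceil\sqrt n/v\rceil$ we have $v^2T\to\infty$, $T=o(\sigma^2)$ and $\lambda^2T=o(\sigma_Y^2)$. Let $F$ be the event that both $w$ and the reversed walk stay positive for $T$ steps. By (\ref{surv}), $\Pb_n(F)\sim v^2$ and $\E_n\min(\tau,T)=O(vT)$. Stop at $\min(\tau,T)$ the martingales formed by the centred partial sums of $w(n)$ and of $Y$. This shows that, given $F$, the first and last $T$ steps contribute to the centred variables $w(n)$ and $Y$ terms with second moments $O(T)$ and $O(\lambda^2T)$. These are negligible.

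Let $w'$ and $Y'$ be the centred contributions of the other steps. They are independent of $F$, and $w'$ is an integer, since its mean was zero. For fixed $\theta$ and $|\phi|\le\pi$, the function $\E_n\exp(i\phi w'+i\theta Y'/\sigma_Y)$ has modulus at most $e^{-c\sigma^2\phi^2}$, because the cross terms in the exponent cancel by symmetry. At $\phi=y/\sigma$ it tends to $e^{-(y^2+\theta^2)/2}$, by Lindeberg's theorem. Fourier inversion gives
\[
\E_n[e^{i\theta Y'/\sigma_Y};w'=h]\sim\frac{e^{-\theta^2/2}}{\sigma\sqrt{2\pi}}\qquad(h=o(\sigma)),
\]
and the bound $O(1/\sigma)$ for all $h$. Since $v^2/(\sigma\sqrt{2\pi})=\Pi_n$, the claim holds with $F\cap\{w(n)=0\}$ in place of $\CC$.

On the difference of these two events, $w$ or its reversal has $T<\tau\le n/2$. The difference therefore has probability at most $2\,\Pb_n(T<\tau\le n/2)\cdot O(1/\sigma)\cdot O(v)$. It remains to show that $\Pb_n(T<\tau\le n/2)=o(v)$. The range $\tau\le2T$ is covered by (\ref{surv}). For $2T\le t\le n/2$, concavity of $\tanh$ gives $\E_n[w(t)-w(T)]\ge vt/8$. By Kolmogorov's inequality on dyadic ranges of $t$, the probability that $w(t)\le w(T)$ for some such $t$ is $O(1/(v^2T))=o(1)$. This event is independent of $\{\tau>T\}$, which completes the proof.
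\end{proof}

Given also an integer $r$, put
\[
\bar n=\frac rb,\qquad\bar a=\frac{r\bar n}{4\lambda},\qquad
\zeta=\sqrt r\Big(\frac n{\bar n}-1\Big),\qquad\eta=\frac{Y-nb}{\sqrt r}.
\]

\begin{lem}\label{tilt}
Fix $d\in\mathbb Z$, and let $r\to\infty$ with $\lambda=O(\log^2r)$. For staircase polygons $P$ of any half-perimeter $n$, define $\Psi_d(P)$ by
\[
\xi^na(P)^{r+d}=\bar a^{\,r+d}e^{-2r}\,\Pi_{\bar n}\,\Psi_d(P)\,\Pb_n(P\mid\CC).
\]
Then $\Psi_d$ is uniformly bounded. For bounded $\zeta$ and $\eta$,
\[
\Psi_d=\exp\big(-\tfrac12\zeta^2-\tfrac12(\zeta+\eta)^2\big)+o(1).
\]
\end{lem}

\begin{proof}
Let $\psi(z)=z^{r+d}e^{r(1-z)}$. Since $a(P)=\bar a\,(n/\bar n)(Y/r)$,
\[
\Psi_d=Z_n\xi^ne^{nb}\cdot\frac{\Pb_n(\CC)}{\Pi_{\bar n}}\cdot\psi(n/\bar n)\,\psi(Y/r).
\]
We have $v^2\bar n\to\infty$, so by Lemma~\ref{close} the middle factor is at most $C\max(1,\bar n/n)^{3/2}$. Both $\psi(z)$ and $z^{-3/2}\psi(z)$ are bounded on $z>0$, uniformly for large $r$. Finally, $\psi(1+y/\sqrt r)\to e^{-y^2/2}$ and $Y/r=1+(\zeta+\eta)/\sqrt r$. Both claims now follow from (\ref{mid}) and Lemma~\ref{close}.
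\end{proof}

Take $r=i$, choose $\lambda$ so that $\bar n=n$, and sum over $P$. Together with (\ref{mom}) for bounded $i$, this gives
\begin{equation}\label{high}
p_n^{(i)}/p_n=e^{O(i)}(n^3i)^{i/2}\qquad(1\le i=o(n)).
\end{equation}

\section{Asymptotic behaviour of punctured staircase polygons}

In the first three subsections, the parameter $\lambda$ is tied to $m$ and $r$ by
\begin{equation}\label{saddle}
\frac mr=1+\frac1v+\frac1b .
\end{equation}
The right side decreases from $\infty$ to $2$, so the solution is unique. A \emph{random puncture} is a polygon $H$ drawn with probability $\xi^{|H|}/\PG(\xi)$, where $\PG(\xi)=(1-v)^2/4$. Its half-perimeter has mean $1+1/v$ and variance $(1-v^2)/(2v^3)$. Take independent random punctures $H_1,\dots,H_r$ and put $n=m-\sum|H_i|$. Then $n$ has mean $\bar n$, and $\zeta$ has variance
\[
\alpha=b^2(1-v^2)/(2v^3),
\]
which tends to zero both as $\lambda\to0$ and as $\lambda\to\infty$. Reading terms with $n<2$ as zero, we have
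\begin{equation}\label{rep}
r!\,U_m^{(r,k)}=\xi^{-m}\PG(\xi)^r\,\E\big[\xi^np_n^{(r+k)}\big].
\end{equation}

We also need an exact formula for $D(P,H)$. Let $|H|=N+2$. Let $\hat u,\hat l$ be the partial sums of the $N$ \emph{inner} steps of $H$, which are all steps but the first and last. For a sequence $\omega$ of steps with partial sums $u_\omega,l_\omega$, put
\[
M^+=\max_{0\le i\le N}\big(\hat u(i)-u_\omega(i)\big),\quad
M^-=\max_{0\le i\le N}\big(l_\omega(i)-\hat l(i)\big),\quad
V(H,\omega)=2+M^++M^- .
\]
Repeat the steps $2,\dots,|P|$ of $P$ periodically, and let $\omega^t$ be the sequence of steps after time $t$. When $H$ is anchored at $(t,y)$, its vertices on the diagonals $t,\dots,t+N$ are interior to $P$ exactly if $l(t)+1+M^-\le y\le u(t)-2-M^+$. Its first and last vertices are then interior as well. If $t+N\ge|P|$, the condition fails as it should, since then $M^++M^-\ge w(t)$. Hence
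\begin{equation}\label{Dform}
D(P,H)=\sum_{t=1}^{|P|-1}\min\big(w(t),V(H,\omega^t)\big).
\end{equation}

\subsection{Polygons with $o(m)$ punctures}

\begin{theorem}\label{sparse}
For staircase polygons, $p_m^{(r,k)}\sim U_m^{(r,k)}$ if and only if $r=o(m)$. In that case
\[
1-\frac{p_m^{(r,k)}}{U_m^{(r,k)}}\sim\frac{3\sqrt3}{2\pi}\,\frac{rA_{k+r-1}}{A_{k+r}}\,\frac{\log(m/r)}{\sqrt m}\qquad(m\to\infty).
\]
\end{theorem}

\noindent{\bf Remarks.} {\it i)} If $r\to\infty$, the right side is asymptotic to $\frac{9\sqrt2}\pi\sqrt{r/m}\,\log(m/r)$.\\
{\it ii)} For fixed $r$, the second equivalence in (\ref{old}) has relative error $O(m^{-1/2})$, because $\PG_{k+r}\PG^r$ is a Laurent polynomial in $\sqrt{1-4x}$. Thus
\[
p_m^{(r,k)}=4^mm^{3(k+r-1)/2}\Big(A_k^{(r)}-\Big(\frac{3\sqrt3}{8\pi}+o(1)\Big)A_k^{(r-1)}\frac{\log m}{\sqrt m}\Big).
\]
For $r=1$ this proves the amplitude found numerically in \cite[Sec~6.3]{RJG}. The constant $-3\sqrt3/(8\pi)=-0.2067\ldots$ is the same for every $r$. It replaces the estimate $-0.212(2)$ given for $r=2$ in \cite[Sec~6.4]{RJG}.

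\medskip

The main step is to show that short pieces of the outer boundary resemble fair walks.

\begin{lem}\label{window}
Let $P$ have half-perimeter $n$ and law proportional to $a(P)^i$, where $0\le i=o(n)$. Let $H$ be independent and uniform of half-perimeter $s\le2n$. Then
\[
\E D(P,H)^2\le Cn^2\big(s+(i+1)s^2/n\big).
\]
If $s\to\infty$ and $(i+1)s=o(n)$, then $\E D(P,H)\sim\frac{3\sqrt3}{2\sqrt\pi}\,n\sqrt s$.
\end{lem}

\begin{proof}
Let $t$ be uniform in $\{1,\dots,n-1\}$, and let $\omega_N$ consist of the first $N$ steps of $\omega^t$. If $i=0$, the cycle lemma shows that $\omega_{n-1}$ is uniform among the sequences that change $w$ by $-1$. By the local limit theorem, the law of $\omega_{\lfloor n/2\rfloor}$ then has bounded density with respect to fair steps. For general $i$, Jensen's inequality and (\ref{high}) bound the relative entropy of the law of $P$ with respect to the uniform law by
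\[
\log\big(p_n\,p_n^{(2i)}/(p_n^{(i)})^2\big)=O(i).
\]
So $\omega_{\lfloor n/2\rfloor}$ has relative entropy $O(i+1)$ with respect to fair steps. Relative entropy with respect to a product measure is superadditive over disjoint blocks, and all blocks of length $N$ have the same law. Hence the relative entropy $h_N$ of $\omega_N$ satisfies
\begin{equation}\label{ent}
h_N\le C(i+1)N/n\qquad(N\le n/2).
\end{equation}

Let $R(\omega)$ be the largest of the numbers $|u_\omega(j)-j/2|$ and $|l_\omega(j)-j/2|$. For $N$ fair steps, Hoeffding's maximal inequality shows that $\E e^{R^2/N}\le C$. The entropy inequality $\E f\le h_N+\log\E_{\rm fair}\,e^f$ then gives
\[
\E R(\omega_N)^2\le CN\big(1+(i+1)N/n\big).
\]
As $R$ is subadditive under concatenation, this extends to $N\le2n$. The case $i=0$, $n=s$, $N=2s$ shows that the inner steps $\hat\omega$ of $H$ satisfy $\E R(\hat\omega)^2\le Cs$. The first claim now follows from (\ref{Dform}) and
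\begin{equation}\label{VR}
V(H,\omega)\le2+2R(\hat\omega)+2R(\omega_{s-2}).
\end{equation}

For the second claim, choose $N$ with $s=o(N)$ and $(i+1)N=o(n)$. By (\ref{ent}) and Pinsker's inequality, $\omega_N$ can be coupled to equal a fair sequence with probability tending to one. With probability tending to one we also have $t+N\le n$, and then $w(t)\ge\max_{j\le N}(l_\omega(j)-u_\omega(j))$. Thus $w(t)/\sqrt s\to\infty$ in probability. So $\min(w(t),V)$ agrees, with probability tending to one, with the value of $V$ for fair steps. After division by $\sqrt s$, both variables are bounded in $L^2$. Their means therefore differ by $o(\sqrt s)$, and Lemma~\ref{three} in the appendix gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
The condition $r=o(m)$ is necessary by (\ref{nec}). Assume that it holds, and that $r$ is either fixed or tends to infinity. Put $j=r+k$, $L=\log(m/r)$ and $s_i=|H_i|$. From (\ref{saddle}),
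\[
\lambda\sim v\sim\sqrt{3r/(2m)},\qquad\bar n\sim m,\qquad\bar a\sim\sqrt{rm^3/24},\qquad rm/\bar a\asymp v,
\]
and $\zeta\to0$ in probability. For large $s$, the probability that $s_1=s$ is asymptotic to $\pi^{-1/2}s^{-3/2}(1-v^2)^s$. With (\ref{mom}) this gives
\begin{equation}\label{holes}
\E\sqrt{s_1}\sim L/\sqrt\pi,\qquad\E s_1=O(1/v),\qquad\E a(H_1)=O(1/v^2).
\end{equation}
For $0\le d\le\min(r,2)$, put
\[
g_d(n)=\bar a^{\,d}\,\xi^np_n^{(j-d)}\big/\E\big[\xi^np_n^{(j)}\big].
\]
Then $g_0$ is bounded for $n\le m$, and $g_1,g_2$ are bounded for $m/2\le n\le m$. Moreover,
\begin{equation}\label{g1}
g_1(n)\sim\bar a\,m^{-3/2}A_{j-1}/A_j\qquad\text{if }\zeta\to0 .
\end{equation}
For fixed $r$, these statements follow from (\ref{mom}). For $r\to\infty$, they follow by summing Lemma~\ref{tilt} over $P$, and both sides of (\ref{g1}) tend to one.

Under $\Q$, the law of $(H_1,\dots,H_r)$ has density $g_0(n)$ with respect to independent random punctures. Markov's inequality gives $\Q(n<m/2)=O(r/(vm))=O(v)$. From now on, all events and expectations are restricted to $n\ge m/2$. By (\ref{crude}) and (\ref{holes}), the events $B_{ih}$ and the event that a mark lies in a puncture have total probability $O(r^2v^{-2}/\bar a)=O(v)$. Writing $\E^{(i)}$ for the expectation in Lemma~\ref{window}, we have
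\begin{align*}
\Q(B_1)&=\bar a^{-1}\,\E\big[g_1(n)\,\E^{(j-1)}D(P,H_1)\big],\\
\Q(B_1\cap B_2)&=\bar a^{-2}\,\E\big[g_2(n)\,\E^{(j-2)}[D(P,H_1)D(P,H_2)]\big]\qquad(r\ge2).
\end{align*}
Lemma~\ref{window}, the Cauchy--Schwarz inequality and (\ref{holes}) give $r^2\Q(B_1\cap B_2)=O(v^2L^2)$.

In the formula for $\Q(B_1)$, the integrand is at most $Cm(\sqrt{s_1}+vs_1)$. Values of $s_1$ outside the interval $[L,v^{-2}/L]$ contribute only $O(\log L)$ to $\E[\sqrt{s_1}+vs_1]$. Given a value inside it, $\zeta\to0$ in probability, so (\ref{g1}) and the second part of Lemma~\ref{window} apply. Thus
\[
r\,\Q(B_1)\sim\frac{rA_{j-1}}{A_jm^{3/2}}\cdot\frac{3\sqrt3}{2\sqrt\pi}\,m\cdot\frac L{\sqrt\pi}.
\]
This is of order $vL$, which dominates $v$ and $v^2L^2$. The Bonferroni inequalities complete the proof.
\end{proof}

\subsection{Polygons with a general number of punctures}

Let $H,H'$ be independent random punctures, and let $\omega(\mu)$ be an independent sequence of independent steps with parameter $\mu$. Define
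\[
\Lambda=2\int_{-\lambda}^\lambda\E V(H,\omega(\mu))\,d\mu+2\lambda b\,\E I(H,H'),\qquad
\Delta=1+2\alpha+\beta+\alpha\beta .
\]
Both depend only on $r/m$. The expectations are geometrically convergent series in the sizes of the punctures.

\begin{theorem}\label{main}
Let $m-2r\ge m/\log^2m$. Then staircase polygons satisfy
\[
p_m^{(r,k)}\sim e^{-\Lambda}\,U_m^{(r,k)}\qquad(m\to\infty).
\]
If $r\to\infty$, then
\begin{equation}\label{Uas}
U_m^{(r,k)}\sim\sqrt{\frac{\lambda v^3}{\pi\bar n\Delta}}\;\frac{\bar a^{\,r+k}}{r!}\Big(\frac{1-v}{2e}\Big)^{2r}(2\cosh\lambda)^{2m}.
\end{equation}
If also $\limsup r/m<1/2$, then the area of a uniformly chosen polygon with $r$ punctures and half-perimeter $m$ is asymptotically normal, with centre $\bar a$ and variance parameter $\bar a^2(4\alpha+\beta+2\alpha\beta)/(r\Delta)$.
\end{theorem}

\noindent{\bf Remarks.} {\it i)} For $r=o(m)$, insert $b=\frac23\lambda^2+O(\lambda^4)$ and $\bar n=m(1-\frac23\lambda+O(\lambda^2))$ into (\ref{Uas}). With (\ref{mom}), this gives
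\[
p_m^{(r,k)}=A_k^{(r)}4^mm^{3(k+r-1)/2}\exp\Big(-\sqrt{6r^3/m}+O(r^2/m)+o(1)\Big).
\]
Within this range, the amplitude formula in (\ref{old}) therefore holds precisely when $r=o(m^{1/3})$.\\
{\it ii)} If $r\to\infty$ and $r=o(m)$, the centre is asymptotic to $\sqrt{rm^3/24}$ and the variance parameter to $m^3/48$.

\begin{proof}
We may assume that $\lambda$ converges in $[0,\infty]$. If $\lambda\to0$, then (\ref{crude}), (\ref{VR}) and (\ref{holes}) give $\Lambda=O(v\log(1/v))\to0$, and the first claim follows from Theorem~\ref{sparse}. This covers bounded $r$, so let $r\to\infty$.

Draw $H_1,\dots,H_r$ as in (\ref{rep}), and then draw $P$ from $\Pb_n(\,\cdot\mid\CC)$. By Lemma~\ref{tilt},
\[
r!\,U_m^{(r,k)}=\xi^{-m}\PG(\xi)^r\,\bar a^{\,r+k}e^{-2r}\,\Pi_{\bar n}\,\E\Psi_k ,
\]
and the law of $(P,H_1,\dots,H_r)$ under $\Q$ has density $\Psi_k/\E\Psi_k$. The variables $\zeta,\eta$ are asymptotically independent centred normal variables with variances $\alpha,\beta$. For $\eta$ this is Lemma~\ref{close}, applied given $n$. For $\zeta$ it is the central limit theorem, unless $\lambda$ tends to $0$ or $\infty$, when $\alpha\to0$. Bounded convergence and a Gaussian integral give $\E\Psi_k\sim\Delta^{-1/2}$. This is (\ref{Uas}).

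It also follows that, under $\Q$, the pair $(\zeta,\eta)$ is asymptotically normal with covariance matrix
\[
\frac1\Delta\begin{pmatrix}\alpha(1+\beta)&-\alpha\beta\\-\alpha\beta&\beta(1+2\alpha)\end{pmatrix}.
\]
Now $\sqrt r\,(a(P)/\bar a-1)=2\zeta+\eta+o(1)$, and the total area of the punctures has mean $O(r/v^2)=o(\bar a/\sqrt r)$. So the stated area law holds under $\Q$. If $\lambda\to0$, it survives conditioning on validity, by Theorem~\ref{sparse}.

It remains to treat $\lim\lambda>0$. Here $r\asymp m$, $\lambda=O(\log^2m)$, $\Lambda=O(\log^4m)$ and $\bar a\ge cm^2/\log^4m$. Let $\chi$ be the probability of validity given $P,H_1,\dots,H_r$. We show that
\begin{equation}\label{chi}
\chi=e^{-\Lambda+o(1)}\quad\text{outside an event of probability }O(\exp(-m^c)).
\end{equation}
As $\Psi_k$ is bounded, this gives $\E[\Psi_k|e^\Lambda\chi-1|]\to0$. That proves the first claim and transfers the area law to valid configurations.

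We discard events of probability $O(\exp(-m^c))$ freely. Conditioning on $\CC$ is harmless, since $\Pb_n(\CC)\ge1/m$ for $n\sim\bar n$. Put $K=m^{1/100}$. The sizes $|H_i|$ have uniformly exponential tails, so we may condition on $|H_i|\le K$ for all $i$. Hoeffding's inequality then gives
\[
n=\bar n+O(m^{3/5}),\quad a(P)=\bar a\big(1+O(m^{-1/3})\big),\quad w(t)\ge2K\ \ (\sqrt m\le t\le n-\sqrt m).
\]
Since $V\le2K$, formula (\ref{Dform}) shows that $\sum_iD(P,H_i)$ is within $O(m^{8/5})$ of
\[
\sum_i\sum_{t\le n-K}V(H_i,\omega^t).
\]
Changing one step changes this sum by $O(rK)$. By the bounded differences inequality \cite{M}, it is within $m^{8/5}$ of its mean under $\Pb_n$. In that mean, replace the parameters of the first $K$ steps of $\omega^t$ by $\lambda_t$, and replace the sum over $t$ by an integral. The error is $O(rK^3\lambda)$. Applying the same inequality to the independent punctures, we obtain
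\begin{align*}
\sum_iD(P,H_i)&=\frac{r\bar n}{2\lambda}\int_{-\lambda}^\lambda\E V(H,\omega(\mu))\,d\mu+O(m^{8/5}),\\
\sum_{h<i}I(H_h,H_i)&=\tfrac12r^2\,\E I(H,H')+O(m^{8/5}).
\end{align*}
Put $e_i=\big(D(P,H_i)+\sum_{h<i}I(H_h,H_i)\big)/a(P)$. Then $\sum e_i=\Lambda+o(1)$ and $e_i=O(mK^2/\bar a)$. The marks affect $\chi$ only by a factor $1-O(rK^2/\bar a)$. Choosing the anchors one at a time gives
\[
\chi\ge(1-o(1))\prod_i(1-e_i)=e^{-\Lambda+o(1)}.
\]

For the upper bound we use Suen's inequality, in the form given by Janson \cite{J}. Consider finitely many events with a dependency graph. Let $S_1$ be the sum of their probabilities, and $S_2$ the sum of the probabilities of the intersections of adjacent pairs. Let $\delta$ be the largest total probability of the neighbours of one event. Then none of the events occurs with probability at most $\exp(-S_1+S_2e^{2\delta})$.

Apply this to the events $B_i$ and $B_{ih}$, two being adjacent if they share an index. By (\ref{crude}), $\delta=O(mK^2/\bar a)$ and $S_2=O(m^3K^4/\bar a^2)$, and both tend to zero. Only $O(mK^2)$ cells lie within distance $3K$ of the boundary of $P$. So $B_{ih}$ has probability $(1-O(mK^2/\bar a))\,I(H_h,H_i)/a(P)$. Hence $S_1=\Lambda+o(1)$, and (\ref{chi}) follows.
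\end{proof}

\subsection{Polygons with an unrestricted number of punctures}

Let $p_m^*=\sum_{r\ge0}p_m^{(r,0)}$ count all punctured polygons of half-perimeter $m$.

\begin{theorem}\label{total}
Let $\lambda\sim\frac14\log m$ be the solution of $m(1-v)^2=16\lambda(1+b+b/v)$, and put $r_*=m/(1+1/v+1/b)$. For staircase polygons,
\[
p_m^*\sim\frac{(2\cosh\lambda)^{2m}}{2\sqrt{\pi m}}\exp\Big(-r_*-18\lambda^2-8\lambda+\frac{3\pi^2}2\Big)\qquad(m\to\infty).
\]
The number of punctures is asymptotically normal, with centre $r_*=\frac m2-(1+o(1))\frac m{\log m}$ and variance parameter $m/\log^2m$. For both staircase polygons and SAPs,
\begin{equation}\label{root}
(p_m^*)^{1/m}\sim\frac{\sqrt{2m/e}}{\log m}.
\end{equation}
\end{theorem}

\begin{proof}
Let $r\ge\sqrt m$ and $m-2r\ge m/\log^2m$, and let $\lambda$ vary with $r$ as in (\ref{saddle}). Theorem~\ref{main} and Stirling's formula give
\[
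p_m^{(r,0)}\sim e^{-\Lambda}\sqrt{\frac{\lambda v^3}{2\pi^2r\bar n\Delta}}\;e^{G(r)},\qquad
G(r)=r\log\frac{r\,\PG(\xi)}{4\lambda b}-r-m\log\xi .
\]
The partial derivative of this expression for $G$ in $\lambda$ is $2v(m-r-r/v-r/b)=0$. Hence
\[
G'(r)=\log\frac{r\,\PG(\xi)}{4\lambda b}=\log\frac{m(1-v)^2}{16\lambda(1+b+b/v)} .
\]
This decreases in $\lambda$, and hence in $r$. So $G$ is concave, with maximum $G(r_*)=-r_*-m\log\xi$. For $|r-r_*|\le m^{2/3}$ we have $dG'/d\lambda\to-4$ and $dr/d\lambda\sim m/(4\lambda^2)$, so $G''\sim-16\lambda^2/m$. In this window $r\sim m/2$, $\bar n\sim m/(2\lambda)$ and $\Delta\to1$.

A unit square has $V=2$, and two unit squares have $I=9$. As $\lambda\to\infty$, larger punctures change $\E V$ and $\E I$ by $O(e^{-2\lambda})$. Also $\lambda b=\lambda^2-\pi^2/12+o(1)$. Thus
\[
\Lambda=18\lambda^2+8\lambda-3\pi^2/2+o(1),
\]
which varies by $o(1)$ across the window. The Gaussian sum over the window is the stated formula. Outside the window, concavity gives $G(r)\le G(r_*)-m^{1/3}$, so those terms are negligible. At $r_*$ we have $\xi^2\sim4\lambda/\bar n\sim\log^2m/(2m)$. The $m$th root of the formula is therefore as in (\ref{root}).

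The terms with $r<\sqrt m$ total $e^{O(m)}$. For the remaining terms we use a bound that also holds for SAPs. The number of punctured polygons with outer half-perimeter $n$ is at most
\begin{equation}\label{cher}
C^ny^{n-m}\exp\big(n^2\PG(y)/4\big),\qquad\PG(y)=y^2+O(y^3),
\end{equation}
for every small $y>0$. For $n\le m/\log^2m$, take $y^2=\log^4m/m$. The bound becomes $(m/\log^4m)^{m/2}e^{O(m)}$, which is negligible. Since $n\le m-2r$, this completes the proof for staircase polygons.

For SAPs, the lower bound in (\ref{root}) follows by inclusion. For $n=um/\log m>m/\log^2m$, take $y^2=2m/n^2$. The $m$th root of (\ref{cher}) is then
\[
(1+o(1))\,\frac{\sqrt{em/2}}{\log m}\;u\,e^{-(1+o(1))u/2},
\]
uniformly in $n\le m$. The maximum of $ue^{-u/2}$ is $2/e$, which gives the upper bound.
\end{proof}

\subsection{The scaling function}

In this subsection $r\ge1$ is fixed. Let $\PG(x,q)$ and $\PG^{(r)}(x,q)$ be the half-perimeter and area generating functions with no punctures and with $r$ punctures. Let $\PG^{(r,s)}(x,q)$ be the part of the latter in which the punctures have total half-perimeter $s$. Put
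\[
q=1-\eps,\qquad x=\tfrac14-z\eps^{2/3},\qquad\mathcal F(z)=\frac1{16}\frac d{dz}\log{\rm Ai}(2^{8/3}z),
\]
and let $2^{8/3}z_0<0$ be the largest zero of ${\rm Ai}$. Prellberg \cite[Thm~5.3]{P} proved, see also \cite[Sec~3]{RJG}, that
\begin{equation}\label{prell}
\eps^{-1/3}\big(\PG(x,q)-\tfrac14\big)\to\mathcal F(z)\qquad(\eps\searrow0,\ z>z_0).
\end{equation}
By monotonicity in $z$, the convergence is locally uniform. Define
\[
\mathcal G_r(z)=(-\partial_\tau)^r\big[\tau^{1/3}\mathcal F(z\tau^{-2/3})\big]_{\tau=1}.
\]

\begin{theorem}\label{scal}
For staircase polygons, as $\eps\searrow0$ and locally uniformly in $z>z_0$,
\[
\eps^{r-1/3}\PG^{(r)}(x,q)\to\frac{\mathcal G_r(z)}{4^r\,r!},\qquad
\eps^{r-1/3}\PG^{(r,s)}(x,q)\to\frac{[y^s]\PG(y)^r}{4^s\,r!}\,\mathcal G_r(z).
\]
\end{theorem}

\noindent{\bf Remark.} The function $\mathcal G_r$ is meromorphic, with rightmost pole at $z_0$. Its expansion at infinity arises from that of $\mathcal F$ on multiplying the term in $z^{(1-3j)/2}$ by $(-1)^rj(j-1)\cdots(j-r+1)$. The theorem is thus the staircase case of \cite[Conjecture~1]{RJG}. It includes the range $z_0<z<0$, where $x>1/4$.

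\begin{proof}
By monotonicity in $z$, pointwise convergence suffices. Put $\PG_i(x,q)=(q\partial_q)^i\PG(x,q)$. By (\ref{prell}), $\eps^{-1/3}(\PG(x,q^\tau)-\frac14)$ tends to $\tau^{1/3}\mathcal F(z\tau^{-2/3})$ for $\tau$ near $1$. This function of $\tau$ and each of its derivatives is convex or concave, so all derivatives converge. Hence $\eps^{i-1/3}\PG_i(x,q)\to\mathcal G_i(z)$ for $i\ge1$. Convexity in $x$ then gives $\partial_x\PG_{r-1}(x,q)=O(\eps^{2/3-r})$.

By (\ref{crude}), fixed polygons $H_1,\dots,H_r$ have $a(P)^r-O(|P|a(P)^{r-1})$ valid placements in $P$. This proves the second limit. Since $\PG(1/4)=1/4$, the first follows by summing over $s$, provided that polygons with a puncture of half-perimeter greater than $K$ contribute
\begin{equation}\label{tight}
O(K^{-c}\eps^{1/3-r})
\end{equation}
uniformly in $K$. Let $\ell=\lfloor\eps^{-2/3}\rfloor$. If $|P|\le\ell$, then $m\le(r+1)\ell$ and $x^m\le C4^{-m}$. Such polygons contribute at most $CK^{-1/2}\sum_{n\le\ell}4^{-n}p_n^{(r)}$, which is of the order (\ref{tight}).

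For $|P|>\ell$ we construct a supermartingale. Choose $p>1$ with $pz>z_0$, and put $Z=2^{8/3}pz$. Choose $Z',Z''$ with $2^{8/3}z_0<Z'<Z''<Z$. For small $\delta>0$, the function $g(y)={\rm Ai}(y+Z')+\delta$ satisfies $g''\le(y+Z'')g$ on $y\ge0$. It is bounded above and below by positive constants, and its fourth derivative is bounded. Put $\kappa=(4\eps)^{1/3}$ and $f(h)=g(\kappa h)$. Since $(4x)^pq^h\le\exp(-\kappa^2(Z+\kappa h)/4)$, Taylor's theorem gives, for small $\eps$,
\begin{equation}\label{super}
(4x)^pq^h\,\frac{f(h-1)+2f(h)+f(h+1)}4\le f(h)\qquad(h\ge1).
\end{equation}

Order the cells of a punctured polygon by $t$ and then by $y$. If a puncture starts at the vertex $(t,y)$, then the cell $(t,y)$ belongs to the punctured polygon. Let $\nu_1<\dots<\nu_r$ be the ranks of these cells. For fixed ranks, take $r+1$ independent sequences of fair steps. Grow the outer polygon from the first sequence, one diagonal at a time. When the cell of rank $\nu_i$ appears, start a puncture there and grow it from the next unused sequence. A polygon is complete when its two walks meet, and we abort as soon as a constraint is violated. Each punctured polygon with the given ranks is produced with probability $4^{-m}$. Let $W=(4x)^mq^{a/p}$ if a punctured polygon with these ranks and area $a$ is produced, and let $W=0$ otherwise.

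While $N$ polygons are growing, their walks bound $N$ intervals on the current diagonal. The lengths $h_1,\dots,h_N\ge1$ of these intervals sum to the number of cells there. On success, $W^p$ is the product over all diagonals of $\prod_i(4x)^pq^{h_i}$. At each step the $h_i$ receive independent increments $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.

Consider the product over the past diagonals, multiplied by the current value of $\prod_if(h_i)$. Set it to zero on abortion, and freeze it on success. By (\ref{super}), a step does not increase its conditional mean. Starting or completing a polygon changes it by a bounded factor, and this happens at most $2r+1$ times after time $0$. Dividing by a suitable constant on each such occasion gives a non-negative supermartingale. Its value at time $\ell$ is bounded. By Fatou's lemma, the conditional mean of $W^p$ at time $\ell$ is therefore bounded.

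Let $F$ be the event that the walks of the first sequence stay apart for $\ell$ steps. Let $F'$ be the event that those of some other sequence stay apart for $K$ steps. These events are independent, with probabilities $O(\ell^{-1/2})$ and $O(K^{-1/2})$. With $\gamma=1-1/p$, H\"older's inequality gives
\[
\E[W;F\cap F']\le\E[W^p;F]^{1/p}\,\Pb(F\cap F')^\gamma\le C\eps^{1/3}K^{-\gamma/2}.
\]
Since $a\ge\nu_r$, we have $x^mq^a\le4^{-m}Wq^{\gamma\nu_r}$. The sum of $q^{\gamma\nu_r}$ over all choices of ranks is $O(\eps^{-r})$. This proves (\ref{tight}).
\end{proof}

\section{Punctured self-avoiding polygons}

For SAPs, \cite{RJG} assumes a power law for every area moment. We need only the moments of orders zero and one, up to constants and with the predicted exponents:
\begin{equation}\label{hyp}
p_n\asymp x_c^{-n}n^{-5/2},\qquad p_n^{(1)}\asymp x_c^{-n}n^{-1}.
\end{equation}
Let $p_m^{\Box(r,k)}$ be the part of $p_m^{(r,k)}$ in which all punctures are unit squares.

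\begin{theorem}\label{sap}
Assume that SAPs satisfy (\ref{hyp}).
\begin{itemize}
\item[i)] We have $p_m^{\Box(r,k)}\sim p_{m-2r}^{(k+r)}/r!$ if and only if $r=o(m)$.
\item[ii)] For punctures of arbitrary size, uniformly in all $r\ge1$,
\[
\sum_mp_m^{(r,k)}x^m\sim\frac{\PG_{k+r}(x)\,\PG(x)^r}{r!}\qquad(x\nearrow x_c).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $a_{j,n}=(p_n^{(j)}/p_n)^{1/j}$. We first show that
\begin{equation}\label{ring}
a_{j,n}\ge c\,jn\,(n/j)^{1/14}\qquad(1\le j\le cn).
\end{equation}
For $j\le n^{3/7}$, this follows from $a_{j,n}\ge a_{1,n}\ge cn^{3/2}$. Otherwise put $K=\lfloor(n/j)^{3/4}\rfloor\le j$, and give each edge the weight $x_c^{1/2}$. Polygons of half-perimeter $K$ have area at most $K^2$ and mean area at least $cK^{3/2}$. So those of width at least $cK^{3/4}$, and of height at most their width, have total weight at least $K^{-C}$.

Cut each of them at a leftmost and a rightmost vertex into two walks from left to right. At the cost of a factor $O(K^2)$, fix the common displacement of these walks. Join an east step, the first walk, an east step, the second walk reflected in the horizontal axis, and an east step. This gives a family of self-avoiding \emph{blocks} from $(0,0)$ to some $(d,0)$, with total weight at least $K^{-C}$. Here $cK^{3/4}\le d\le CK$, and the inner vertices of a block lie in $(0,d)\times(-d,d)$.

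Let $h=\lceil j/\log K\rceil$ and draw a square of side $(h+4)d$. On each side keep the first and last $2d$ edges, and replace the rest by $h$ suitably rotated blocks. The results are distinct SAPs of area at least $(hd)^2$ and half-perimeter $O(hK)\le n/2$. Their total weight is at least $e^{-Cj}$. Select the half-perimeter $n'$ that carries most weight. Concatenate in the usual way with an arbitrary SAP of half-perimeter $n-n'$; this is injective and does not decrease the area. Since $\log n=O(j)$, a fraction $e^{-O(j)}$ of all SAPs of half-perimeter $n$ have area at least $cj^2K^{3/2}/\log^2K$. As $K^{3/2}\asymp(n/j)^{9/8}$, this proves (\ref{ring}).

Now let $j=r+k$. H\"older's inequality gives $p_n^{(j-1)}/p_n^{(j)}\le1/a_{j,n}$. For unit punctures and $n=m-2r$, it follows from (\ref{crude}) that a configuration is invalid with probability $O((jn+j^2)/a_{j,n})$. With (\ref{ring}) and (\ref{nec}), this proves i).

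For ii), weight each configuration by $x^m$. Put $\eps=1-x/x_c$ and $L=\log(1/\eps)$. The polygons $P,H_1,\dots,H_r$ are now independent, with $\E|H_i|=O(1)$ and $\E a(H_i)=O(L)$. Given $|P|=n\ge jL$, the configuration is invalid with probability
\[
O\big((jn+j^2L)/a_{j,n}\big)=O(L^{-1/14}).
\]
It remains to bound the probability that $n<jL$. For $j=1$ it is $O(\log L/L)$, by (\ref{hyp}). For $j\ge2$, these values of $n$ contribute at most $C(jL)^{2j}$ to $\PG_j(x)$. By (\ref{ring}), the values $j/\eps\le n\le2j/\eps$ contribute at least $(\eps/j)^{3/2}(cj^2/\eps)^j$. The ratio is at most $(j/\eps)^{3/2}(C\eps L^2)^j$, which tends to zero uniformly in $j\ge2$.
\end{proof}

\section{Conclusion}

For staircase polygons the number of punctures has three natural scales. At $r\asymp m^{1/3}$ the punctures take up enough of the perimeter to change the amplitude. At $r\asymp m$ their interactions begin to affect the leading term. Near $r=m/2-m/\log m$ lie almost all punctured polygons. We have not treated individual values of $r$ with $m-2r<m/\log^2m$. When $m-2r$ is of order $\sqrt m$, the punctures form a dense hard-core gas, and we do not expect a closed formula.

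For SAPs our only unconditional asymptotic formula is (\ref{root}). The assumption (\ref{hyp}) is unproved, although an averaged form of its first half has recently been announced for the honeycomb lattice \cite{O}. Even under (\ref{hyp}), we have not proved that $p_m^{(r,k)}\sim U_m^{(r,k)}$ for all $r=o(m)$ when the punctures have arbitrary size. What is missing is control of the dependence of $p_n^{(j)}$ on $n$ for growing $j$, which Lemma~\ref{tilt} supplies for staircase polygons. The SAP case of the scaling conjecture of \cite{RJG} also remains open.

\section*{Appendix}

\begin{lem}\label{three}
Let $H$ be a uniform staircase polygon of half-perimeter $N+2$, and let $\omega$ be an independent sequence of fair steps. Then $\E V(H,\omega)\sim\frac{3\sqrt3}{2\sqrt\pi}\sqrt N$ as $N\to\infty$.
\end{lem}

\begin{proof}
By reflection, $M^+$ and $M^-$ have the same law. Put $f(y)=2^{-N}\binom Ny$, $F(y)=\sum_{i\le y}f(i)$ and $F_2(y)=\sum_{i\le y}F(i)$. The inner steps of $H$ form two non-intersecting walks from $0,1$ to some $y,y+1$. For $d\ge1$, we have $M^+<d$ exactly when the third walk $1+d+u_\omega$ avoids them.

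Apply the Lindstr\"om--Gessel--Viennot determinant for non-intersecting walks, and sum over the end point of the third walk. This gives
\[
4^{-N}p_{N+2}\,\Pb(M^+<d)=\sum_y\det\begin{pmatrix}
f(y)&f(y+1)&1-F(y+1)\\
f(y-1)&f(y)&1-F(y)\\
f(y-1-d)&f(y-d)&1-F(y-d)\end{pmatrix}.
\]
For $d=\infty$ the last row is $(0,0,1)$. Subtract from that case and sum over $d\ge1$. We find that $4^{-N}p_{N+2}\,\E M^+$ is the same sum, with last row $(-F(y-2),-F(y-1),F_2(y-1))$.

Now subtract the first row from the second, and the first column from the second. Put $\sigma=\sqrt N/2$ and $y=N/2+\sigma t$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $i\le2$, the $i$th difference of $f$, multiplied by $\sigma^{i+1}$, tends to $\varphi^{(i)}(t)$ and is $O(e^{-ct^2})$. This follows from Stirling's formula and $f(y+1)/f(y)=(N-y)/(y+1)$. Also $F_2/\sigma$ tends to $\varphi+t\Phi$ and is $O(1+|t|)$. By dominated convergence,
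\[
\sigma^2\,4^{-N}p_{N+2}\,\E M^+\to\int_{\mathbb R}\det\begin{pmatrix}
\varphi&\varphi'&1-\Phi\\
-\varphi'&-\varphi''&\varphi\\
-\Phi&-\varphi&\varphi+t\Phi\end{pmatrix}dt .
\]
Expansion along the last row gives the three terms
\[
-\Phi\big(\varphi\varphi'+\varphi''(1-\Phi)\big),\qquad
\varphi\big(\varphi^2+\varphi'(1-\Phi)\big),\qquad(\varphi+t\Phi)\varphi^2 .
\]
Integration by parts shows that each has integral $\frac32\int\varphi^3=\sqrt3/(4\pi)$. Since $4^{-N}p_{N+2}\sim4/(\sqrt\pi N^{3/2})$, we obtain $\E M^+\sim\frac{3\sqrt3}{4\sqrt\pi}\sqrt N$.
\end{proof}

\end{document}
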